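\documentclass[reqno,12pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\div}{\operatorname{div}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\avg}{\operatorname{avg}}
\newcommand{\bg}{{\bar g}}

\begin{document}

\title[The positive energy theorem from a band inequality]
{The spacetime positive energy theorem from a band width inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the spacetime positive energy theorem in dimensions
$3\le n<8$, including the case of equality. We solve the regularized Jang
equation on a large compact domain, glue its graph into a torus, and apply a
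Riemannian band width inequality. Both assertions follow from the resulting
integral estimate. The proof uses no density theorem, no blow-up analysis of
Jang graphs, and no elliptic theory on non-compact manifolds.
\end{abstract}
\maketitle

\section{Introduction}

We first fix the class of initial data.

\begin{definition}[Cf.\ {\cite[Definition 1]{Eichmair}}]\label{def:AF}
Let $(M,g)$ be a complete connected Riemannian manifold of dimension $n\ge3$
without boundary, and let $k$ be a symmetric $(0,2)$-tensor on $M$. Put
\[
\mu=\tfrac12\big(R_g-|k|^2+(\tr_gk)^2\big),\qquad J=\div_gk-d\tr_gk .
\]
Let $p>n$, $\frac{n-2}2<q<n-2$, $q_0>0$, and $0<\alpha\le1-\frac np$. We call
$(M,g,k)$ an asymptotically flat initial data set of type $(2,p,q,q_0,\alpha)$
if $g\in C^{2,\alpha}_{loc}$, $k\in C^{1,\alpha}_{loc}$, and some
$C^{3,\alpha}$ chart $x$ maps the complement of a compact set onto the exterior
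of a ball in $\R^n$ in such a way that
\[
g-\delta\in W^{2,p}_{-q},\qquad k\in W^{1,p}_{-q-1},\qquad
(\mu,J)\in C^{0,\alpha}_{-n-q_0}.
\]
\end{definition}

We write $r=|x|$, $S_\rho=\{r=\rho\}$, and $M_\rho=M\setminus\{r>\rho\}$, and we
choose the smooth structure of $M$ so that $x$ is smooth for $r\ge r_0$. The ADM
energy $E$ is given by
\[
c_nE=\lim_{\rho\to\infty}\int_{S_\rho}(\partial_ig_{ij}-\partial_jg_{ii})
\frac{x_j}{r},\qquad c_n=2(n-1)|\mathbb S^{n-1}|.
\]
Apart from the existence of this limit, the only asymptotic information we use is
the following consequence of the Sobolev embedding. For $r,\rho\ge r_0$,
\begin{equation}\label{decay}
|g-\delta|+r|\partial g|+r|k|\le Cr^{-q},\qquad
\big\||\partial^2g|+|\partial k|\big\|_{L^p(\rho<r<2\rho)}
\le C\rho^{\frac np-2-q}.
\end{equation}

\begin{theorem}[Spacetime positive energy theorem]\label{thm:main}
Let $3\le n<8$, and let $(M,g,k)$ be an asymptotically flat initial data set of
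type $(2,p,q,q_0,\alpha)$ with $\mu\ge|J|$. Then $E\ge0$. If $E=0$, then $(M,g)$
embeds isometrically in Minkowski space $\R^{n,1}$ as a spacelike graph over
$\R^n$ with second fundamental form $k$.
\end{theorem}

This is the main theorem of M.~Eichmair \cite[Theorem 3]{Eichmair}. There the
second assertion carries the hypothesis $\tr_gk=O(r^{-\gamma})$ for some
$\gamma>2$, which is a restriction when $n=3$. We do not need it.

R.~Schoen and S.-T.~Yau \cite{SY81} proved the theorem for $n=3$, under stronger
decay assumptions. They used the equation of P.-S.~Jang \cite{Jang} to reduce it
to their Riemannian theorem \cite{SY79}. Other proofs are known for spin
manifolds \cite{Witten} and for $n=3$ \cite{HKK}, and the inequality $E\ge|P|$
for $n<8$ is proved in \cite{EHLS}. The proof in \cite{Eichmair} starts from the
density theorem of \cite{EHLS}. It then takes a limit of regularized Jang graphs
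by geometric measure theory and deforms the cylindrical ends of the limit
conformally. The recent extensions to all dimensions in \cite{HKLZ,Tsang} also
use density theorems and limiting Jang graphs. In \cite{HKLZ}, the equality case
rests on the variational method of \cite{HL} and its sequels.

The work closest to ours is that of S.~Brendle and Y.~Wang \cite{BW}. They keep
the regularization parameter positive and use the shielding principle of
\cite{LUY} to disregard the part of the graph where the height is large. We
borrow this idea. Their theorem holds for all $n\ge4$, but it assumes
$\mu>|J|$ and special asymptotics, so that the density theorem is needed to
reach the data of Definition~\ref{def:AF}, and it does not treat equality. Their
proof solves the equation on all of $M$, estimates the solution at infinity, and
then follows their proof of the Riemannian theorem.

Every Jang reduction ends in a Riemannian theorem. In place of the Riemannian
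positive energy theorem we use the following spectral form of M.~Gromov's band
inequality \cite{Gromov}, due to S.~Hirsch, D.~Kazaras, M.~Khuri, and Y.~Zhang.

\begin{theorem}[{\cite[Theorem 1.3]{HKKZ}}]\label{thm:band}
Let $B$ be a smooth compact connected oriented Riemannian manifold of dimension
$n\le7$, whose boundary is divided into two non-empty unions of components
$\partial_\pm B$. Suppose that there is a smooth map
$B\to\T^{n-1}\times[-1,1]$ of non-zero degree that takes $\partial_\pm B$ into
$\T^{n-1}\times\{\pm1\}$. If the lowest Dirichlet eigenvalue $\Lambda$ of
$-\Delta+\frac12R$ is positive, then
\[
\operatorname{dist}(\partial_-B,\partial_+B)^2\le\frac{2n\pi^2}{(n+1)\Lambda}.
\]
\end{theorem}

This is a statement about the scalar curvature of compact manifolds, proved with
$\mu$-bubbles. It is the only place where minimal surface theory and the
assumption $n<8$ enter. Otherwise we use textbook elliptic theory and comparison
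geometry.

Our argument differs from the earlier ones in two ways. First, it takes place on
compact manifolds. We solve the regularized Jang equation on $M_\rho$ with zero
boundary values and attach a nearly flat torus with a ball removed.
Theorem~\ref{thm:band} supplies a test function, and an integration by parts
gives the estimate \eqref{main}, which contains $E\ge0$. The errors made in
attaching the torus are absorbed by the Poincar\'e inequality, so we never have to
restore the energy condition there. Second, when $E=0$ we take no limit of
graphs. Estimate \eqref{main} controls a bounded function and a bounded vector
field in $H^1_{loc}(M)$. Their weak limits solve a first order system that leads
directly to the embedding.

Several ingredients are known. The Dirichlet problem and the boundary identity of
Section~\ref{sec:jang} come from \cite{SY83,Yau,LY}. Closing up the end with a
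torus is an idea of J.~Lohkamp \cite{Lohkamp}, and the smoothing of corners is
modeled on P.~Miao \cite{Miao}. The band inequality is combined with the Jang
equation in \cite{HKKZ} to prove the existence of horizons. For spin fill-ins,
rigidity is obtained from the regularized equation in \cite{Spin} by extending
parallel spinors. We include the proofs of the ingredients we need.

\section{The regularized Jang equation on a compact domain}\label{sec:jang}

We identify vectors with $1$-forms by means of $g$, and write $k(v)=k(v,\cdot)$.
Norms and derivatives without a subscript refer to $g$. Given a function $f$, put
\begin{gather*}
\bg=g+df\otimes df,\qquad W=\sqrt{1+|df|^2},\qquad v=\frac{\nabla f}W,\qquad
h=\frac{\nabla^2f}W,\\
H=\tr_\bg h,\qquad K=\tr_\bg k,\qquad \theta=H-K,\qquad X=h(v)-k(v).
\end{gather*}
Thus $\bg$ and $h$ are the metric and second fundamental form of the graph of $f$
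in $(M\times\R,g+dt^2)$. We have $dV_\bg=W\,dV_g$, $|df|_\bg\le1$, $H=\div v$, and
\begin{equation}\label{basic}
\bg^{ij}=g^{ij}-v^iv^j\ge W^{-2}g^{ij},\qquad d\log W=h(v),\qquad
\nabla v=h-h(v)\otimes v .
\end{equation}

\begin{proposition}[Cf.\ \cite{SY81,BK,Yau,LY}]\label{prop:identity}
Let $g\in C^2$, $k\in C^1$, and $f\in C^3$. Then
\begin{equation}\label{SY}
R_\bg+2\div_\bg X-2|X|_\bg^2
=2(\mu-J(v))+|h-k|_\bg^2+\theta^2+2\theta\tr_gk+2v(\theta).
\end{equation}
Suppose that $f=\theta=0$ along a hypersurface $S$. Let $\nu,H_S$ and
$\bar\nu,\bar H_S$ be its unit normal and mean curvature for $g$ and $\bg$
respectively. Then
\begin{equation}\label{boundary}
\bar H_S-X(\bar\nu)=WH_S-\nu(f)\tr_Sk .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{basic}, every $1$-form $\xi$ satisfies
$\div_\bg\xi=\div(\xi-\xi(v)v)+\langle h(v),\xi\rangle_\bg$. For $\xi=h(v)$ we
have $\xi-\xi(v)v=\nabla_vv$ and $\nabla_iv^j\nabla_jv^i=|h|^2_\bg$. Commuting
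derivatives gives
\begin{equation}\label{logW}
\div_\bg h(v)=v(H)+\Ric(v,v)+|h|_\bg^2+|h(v)|_\bg^2 .
\end{equation}
For $\xi=k(v)$ we use $K=\tr_gk-k(v,v)$ and
$k^{ij}\nabla_iv_j=\langle k,h\rangle_\bg+\langle k(v),h(v)\rangle_\bg$ to get
\[
\div_\bg k(v)=J(v)+v(K)+\langle k,h\rangle_\bg
+2\langle k(v),h(v)\rangle_\bg-k(v,v)H .
\]
The Gauss equation and the definition of $\mu$ read
\begin{align*}
R_\bg&=R_g-2\Ric(v,v)+H^2-|h|_\bg^2,\\
R_g&=2\mu+|k|_\bg^2+2|k(v)|_\bg^2-K^2-2Kk(v,v).
\end{align*}
These four formulas combine to give \eqref{SY}, because
$H^2-K^2+2k(v,v)\theta=\theta^2+2\theta\tr_gk$.

Along $S$, put $a=\nu(f)$. Then $\bar\nu=\nu/W$, $v=a\bar\nu$, and
$\tr_Sh=aH_S/W$. In $M\times\R$, the normal $\bar\nu$ is $(\nu+a\partial_t)/W$
and $S$ lies in the slice $t=0$. Hence $\bar H_S=H_S/W$. Since $\theta=0$,
\[
X(\bar\nu)=a\,(h-k)(\bar\nu,\bar\nu)=-a\tr_S(h-k)=-a^2H_S/W+a\tr_Sk ,
\]
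and \eqref{boundary} follows.
\end{proof}

\begin{proposition}[Cf.\ \cite{SY81,SY83,Yau}]\label{prop:existence}
Let $(\Omega,g,k)$ be smooth and compact. Suppose that its boundary $S$ satisfies
$H_S>|\tr_Sk|$ for the outward normal. For every $\tau>0$ there is
$f\in C^\infty(\Omega)$ with $\theta=\tau f$ in $\Omega$ and $f=0$ on $S$.
\end{proposition}

\begin{proof}
We apply the continuity method to $H-\lambda K=\tau f$, $\lambda\in[0,1]$,
starting from $f=0$ at $\lambda=0$. The linearization is invertible because
$\tau>0$. By \cite[Theorem 13.7]{GT} and Schauder theory, it suffices to bound
$f$ in $C^1$. The bounds may depend on $\tau$.

The maximum principle gives $\tau|f|\le\sup|\tr_gk|$. Let $d$ be the distance to
$S$. As $A\to\infty$, the quantity $H-\lambda K$ for the function $\pm Ad$
converges uniformly near $S$ to $\mp H_{S'}-\lambda\tr_{S'}k$, where $S'$ is the
level set of $d$. So for large $A$, the functions $Ad$ and $-Ad$ are a
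supersolution and a subsolution on a fixed collar, and $Ad\ge|f|$ on its inner
boundary. Hence $|f|\le Ad$ on the collar and $|df|\le A$ on $S$.

At an interior maximum of $W$ we have $h(v)=0$ and $\div_\bg h(v)\le0$. There
$\nabla_vv=0$, so $|v(K)|\le C$. Now \eqref{logW} gives
$\tau(W-W^{-1})=v(H)-\lambda v(K)\le C$.
\end{proof}

\section{Closing up the end}\label{sec:torus}

{\bf Assumptions:} In this section $3\le n<8$, and $g$ is a $C^2$ metric on $M$
that satisfies \eqref{decay} and has energy $E$. No curvature condition is
imposed. From now on $\rho$ is large, constants $C$ do not depend on $\rho$, and
$o(1)$ refers to $\rho\to\infty$.

\medskip

Let $O_\rho$ be the flat torus $\R^n/6\rho\mathbb Z^n$ with the ball $\{r<\rho\}$
removed. Gluing along $S_\rho$ gives a closed connected manifold
$N_\rho=M_\rho\cup O_\rho$. Fix a smooth function $\chi:\R\to[0,1]$ with
$\chi=1$ on $(-\infty,\frac32]$ and $\chi=0$ on $[2,\infty)$. Define a metric on
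$N_\rho$ by
\[
g_\rho=g\ \text{ on }M_\rho,\qquad
g_\rho=\delta+\chi(r/\rho)(g-\delta)\ \text{ on }O_\rho .
\]

By a \emph{metric with a corner} on $N_\rho$ we mean a pair $\gamma$ of smooth
metrics on $M_\rho$ and $O_\rho$ that induce the same metric on $S_\rho$. Let
$H_-$ and $H_+$ be the mean curvatures of $S_\rho$ in $M_\rho$ and in $O_\rho$,
both for the normal pointing into $O_\rho$. For Lipschitz functions $\phi$, put
\[
Q_\gamma(\phi)=\int_{N_\rho}\big(2|d\phi|_\gamma^2+R_\gamma\phi^2\big)\,dV_\gamma
+2\int_{S_\rho}(H_--H_+)\phi^2 .
\]

\begin{proposition}\label{prop:test}
Let $\gamma$ be a metric with a corner. Let $f\in C^\infty(M_\rho)$ vanish on
$S_\rho$ and satisfy $|df|_\gamma\le1$, and extend $f$ by zero. For every $T>0$
there is a Lipschitz function $\phi\ge0$, $\phi\not\equiv0$, that vanishes on
$\{|f|\ge T\}$ and satisfies
\[
Q_\gamma(\phi)\le100\,T^{-2}\int_{N_\rho}\phi^2\,dV_\gamma .
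\]
\end{proposition}

\begin{proof}
Suppose not. Since $Q_\gamma(|\phi|)=Q_\gamma(\phi)$, the opposite inequality
holds for all Lipschitz $\phi$ that vanish on $\{|f|\ge T\}$. Together with the
trace inequality, this shows that $Q_\gamma$ controls the $H^1$ norm of such
functions. By Lemma~\ref{lem:corner}, we may therefore replace $\gamma$ by a
smooth metric for which $|df|_\gamma\le\frac98$ and
\begin{equation}\label{positive}
Q_\gamma(\phi)\ge90\,T^{-2}\int\phi^2\,dV_\gamma
\qquad\text{whenever $\phi=0$ on }\{|f|\ge T\}.
\end{equation}

Let $N'$ be $N_\rho$ if this is orientable, and its orientation cover otherwise.
Fix a copy of $O_\rho$ in $N'$. Collapsing its complement gives a smooth map
$N'\to\T^n$ that is the identity near the torus $\Sigma=\{x_1=3\rho\}$. Pull back
the covering $\R\times\T^{n-1}\to\T^n$ to a covering of $N'$, and let
$\Sigma_l$, $l\in\mathbb Z$, be the consecutive lifts of $\Sigma$.

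Choose $t\in(\frac9{10}T,T)$ such that $\pm t$ are regular values of $f$. In the
region between $\Sigma_0$ and $\Sigma_l$, let $B$ be the component of
$\{|f|\le t\}$ that contains $\Sigma_l$. It also contains $\Sigma_0$, because
$f=0$ on $O_\rho$. Put $\partial_+B=\Sigma_l$ and
$\partial_-B=\partial B\setminus\Sigma_l$. Pair the projection $B\to\T^{n-1}$
with a smooth function $B\to[-1,1]$ that equals $\pm1$ exactly on
$\partial_\pm B$. The resulting map is a diffeomorphism over
$\T^{n-1}\times\{1\}$, so it has degree $\pm1$. On $\partial_+B$ we have $f=0$,
and on $\partial_-B\setminus\Sigma_0$ we have $|f|=t$. Hence, for large $l$,
\[
\operatorname{dist}(\partial_-B,\partial_+B)\ge\tfrac45T .
\]

Given a smooth function $u$ with compact support in the interior of $B$, define
$\phi(x)=(\sum_yu(y)^2)^{1/2}$, where $y$ runs over the preimages of
$x\in N_\rho$. Then $|d\phi|^2\le\sum_y|du|^2$, so \eqref{positive} gives
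$\Lambda\ge45\,T^{-2}$. Theorem~\ref{thm:band} now yields
$\frac{16}{25}\le\frac{2\pi^2}{45}$, which is false.
\end{proof}

The next proposition shows that $O_\rho$ contributes $-c_nE$ to $Q_\gamma$. We
write $\avg$ for Euclidean mean values, and put
$D(\phi)=\int_{O_\rho}|\partial\phi|^2dx$.

\begin{proposition}\label{prop:exterior}
Let $\gamma$ be a metric on $O_\rho$ with $\|\gamma-g_\rho\|_{C^2}\le\rho^{-n-1}$.
Let $\phi$ be Lipschitz, and let $m=\avg_{O_\rho}\phi$. Then, uniformly in
$\gamma$ and $\phi$,
\begin{gather}
\int_{O_\rho}\big(2|d\phi|_\gamma^2+(R_\gamma-\rho^{-n-1})\phi^2\big)\,dV_\gamma
\ge D(\phi)-(c_nE+o(1))\,m^2,\label{exterior}\\
\avg_{S_\rho}(\phi-m)^2\le C\rho^{2-n}D(\phi).\label{trace}
\end{gather}
\end{proposition}

\begin{proof}
The domains $O_\rho$ are rescalings of $O_1$. Thus the trace and
Sobolev--Poincar\'e inequalities on $O_1$ give \eqref{trace} and
$\|\phi-m\|^2_{2n/(n-2)}\le CD(\phi)$.

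Let $U=R_\gamma-\rho^{-n-1}$. By \eqref{decay}, we have
$\|U\|_s\le C\rho^{n/s-2-q}$ for $1\le s\le p$. Moreover,
\[
R_\gamma\sqrt{\det\gamma}=\partial_j(\partial_i\gamma_{ij}-\partial_j\gamma_{ii})
+O\big(|\gamma-\delta||\partial^2\gamma|+|\partial\gamma|^2\big),
\]
and the error has integral $O(\rho^{n-2-2q})=o(1)$. The outward normal of
$O_\rho$ is $-x/r$, so $\int U\,dV_\gamma=-c_nE+o(1)$. The norms
$\|U\|_{2n/(n+2)}\le C\rho^{(n-2)/2-q}$ and $\|U\|_{n/2}\le C\rho^{-q}$ both tend
to zero. By H\"older's inequality,
\[
\int|U|\,|\phi^2-m^2|\le\int|U|\big(2|m||\phi-m|+(\phi-m)^2\big)
\le o(1)\big(m^2+D(\phi)\big).
\]
This proves \eqref{exterior}.
\end{proof}

\section{Proof of the inequality $E\ge0$}\label{sec:inequality}

{\bf Assumptions:} From now on $(M,g,k)$ is as in Theorem~\ref{thm:main}.

\medskip

Conformal changes are a standard way to make the energy condition strict, cf.\
\cite{SY81,Jaracz}. We need strictness only on $M_\rho$, and for this an explicit
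factor will do.

\begin{lemma}\label{lem:strict}
There are a smooth metric $g'$ on $N_\rho$ and a smooth tensor $k'$ on $M_\rho$,
arbitrarily close to $(g_\rho,k)$ in $C^2\times C^1$, such that
$\mu'>|J'|_{g'}$ on $M_\rho$.
\end{lemma}

\begin{proof}
Take a Morse function on $N_\rho$ and move its critical points into the interior
of $O_\rho$ by a diffeomorphism. This gives $\zeta$ with $d\zeta\ne0$ on $M_\rho$.
The data $(g',k')=(e^{2u}g_\rho,e^uk)$ satisfy
\[
e^{2u}\mu'=\mu-(n-1)\Delta u-\tfrac{(n-1)(n-2)}2|du|^2,\qquad
e^uJ'=J+(n-1)k(\nabla u)
\]
on $M_\rho$. With $u=-\varepsilon e^{A\zeta}$, we obtain
\[
e^{2u}(\mu'-|J'|_{g'})\ge(n-1)\varepsilon Ae^{A\zeta}
\big(A|d\zeta|^2+\Delta\zeta-|k||d\zeta|\big)-O(\varepsilon^2).
\]
This is positive if we choose first $A$ large and then $\varepsilon$ small. It
stays positive after a smooth approximation in $C^2\times C^1$.
\end{proof}

For each $\rho$ we fix such a pair $(g',k')$ within distance $\rho^{-n-1}$ of
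$(g_\rho,k)$. On $M_\rho$ it satisfies the first estimate in \eqref{decay},
uniformly in $\rho$. In the next proposition, the quantities of
Section~\ref{sec:jang} are formed with $(g',k')$.

\begin{proposition}\label{prop:main}
For every large $\rho$ there are $f\in C^\infty(M_\rho)$ and a Lipschitz function
$\phi\ge0$ on $N_\rho$ with $\avg_{O_\rho}\phi=1$ such that
\begin{multline}\label{main}
\int_{M_\rho}\big(|d\phi+\phi X|_\bg^2+|h-k'|_\bg^2\,\phi^2\big)\,dV_\bg\\
+\frac1\rho\int_{S_\rho}(W-1)\phi^2+\frac12D(\phi)\le c_nE+o(1).
\end{multline}
In particular, $E\ge0$.
\end{proposition}

\begin{proof}
We drop the primes and write $S=S_\rho$. Choose positive constants $\kappa$, $T$,
$\tau$, in this order, such that on $M_\rho$
\[
\kappa\le\rho^{-n-1},\qquad 3\kappa\le2(\mu-|J|),\qquad 100\,T^{-2}\le\kappa,
\qquad 2\tau T|\tr_gk|\le\kappa .
\]
By \eqref{decay}, we have $H_S=\frac{n-1}\rho+O(\rho^{-1-q})$ and
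$\tr_Sk=O(\rho^{-1-q})$. So Proposition~\ref{prop:existence} gives $f$ with
$\theta=\tau f$ on $M_\rho$ and $f=0$ on $S$. Since
$v(\theta)=\tau|df|^2/W\ge0$, the right side of \eqref{SY} is at least
$2\kappa+|h-k|_\bg^2$ on $\{|f|\le T\}$.

Let $\gamma$ be $\bg$ on $M_\rho$ and $g'$ on $O_\rho$. This is a metric with a
corner, with $H_-=\bar H_S$ and $H_+=H_S$. Let $\phi$ be given by
Proposition~\ref{prop:test}, and let $m=\avg_{O_\rho}\phi$. We insert \eqref{SY}
into $Q_\gamma(\phi)$, integrate the divergence by parts, and use
\eqref{boundary}. This gives
\begin{align*}
0\ge Q_\gamma(\phi)-\kappa\int_{N_\rho}\phi^2\,dV_\gamma
\ge{}&\int_{M_\rho}\big(2|d\phi+\phi X|_\bg^2+|h-k|_\bg^2\,\phi^2
+\kappa\phi^2\big)\,dV_\bg\\
&+2\int_S\big((W-1)H_S-\nu(f)\tr_Sk\big)\phi^2\\
&+\int_{O_\rho}\big(2|d\phi|_\gamma^2+(R_\gamma-\kappa)\phi^2\big)\,dV_\gamma .
\end{align*}
The last integral is at least $D(\phi)-(c_nE+o(1))m^2$ by \eqref{exterior}. On
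$S$ we have $|\nu(f)|=\sqrt{W^2-1}\le(W-1)+\sqrt{2(W-1)}$. Young's inequality
therefore gives
\[
2\big((W-1)H_S-\nu(f)\tr_Sk\big)\ge\frac{W-1}\rho-C\rho^{-1-2q}.
\]
By \eqref{trace} and $2q>n-2$, we have
$\rho^{-1-2q}\int_S\phi^2\le o(1)(m^2+D(\phi))$. Altogether, the left side of
\eqref{main} plus $\kappa\int_{M_\rho}\phi^2\,dV_\bg$ is at most
$(c_nE+o(1))m^2$. If $m$ were zero, $\phi$ would vanish identically. So $m>0$,
and we replace $\phi$ by $\phi/m$.
\end{proof}

\section{Rigidity when $E=0$}\label{sec:rigidity}

Integration along rays shows that, for $r_0\le s\le\rho$ and Lipschitz $w$,
\begin{equation}\label{ray}
\avg_{S_s}|w|\le\avg_{S_\rho}|w|+C\int_{s<r<\rho}|\partial w|\,r^{1-n}\,dx .
\end{equation}
Note that $r^{1-n}$ is square integrable at infinity.

\begin{proposition}\label{prop:Y}
If $E=0$, there is a vector field $Y\in C^{2,\alpha}_{loc}$ on $M$ with
\[
\nabla Y=\sqrt{1+|Y|^2}\;k,\qquad Y=O(r^{-q}).
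\]
\end{proposition}

\begin{proof}
Take $f$ and $\phi$ from Proposition~\ref{prop:main}, and drop the primes again.
On $M_\rho$, put
\[
\psi=\min\{1,\phi W^{-3/2}\},\qquad Z=\psi v,\qquad
\omega=W^{1/2}\big(|d\phi+\phi X|_\bg+\phi|h-k|_\bg\big).
\]
Then $|Z|\le\psi\le1$, and $\int_{M_\rho}\omega^2\,dV_g\to0$ by \eqref{main}. By
\eqref{basic},
\begin{gather*}
d(\phi W^{-3/2})=W^{-3/2}(d\phi+\phi X)
-\phi W^{-3/2}\big(\tfrac52X+\tfrac32k(v)\big),\\
\nabla v-k+k(v)\otimes v=(h-k)-X\otimes v .
\end{gather*}
Also by \eqref{basic}, we have $|\xi|\le W|\xi|_\bg$ for $1$-forms $\xi$, and
$|X|\le|h-k|\le W^2|h-k|_\bg$. Hence, almost everywhere,
\begin{equation}\label{approx}
|d\psi|\le\tfrac32|k|\psi+3\omega,\qquad
\big|\nabla Z-d\psi\otimes v-\psi\big(k-k(v)\otimes v\big)\big|\le2\omega .
\end{equation}

In the end of $M$, regard $w=(1-\psi,Z)$ as a map into $\R^{n+1}$. Then
\eqref{approx} gives $|\partial w|\le C(r^{-1-q}+\omega)$. Since
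$1-W^{-3/2}\le|v|\le\sqrt{2(W-1)}$, we also have
$|w|\le C(|\phi-1|+\phi\sqrt{W-1})$. So $\avg_{S_\rho}|w|^2\to0$ by \eqref{main}
and \eqref{trace}. Now \eqref{ray} gives
\begin{equation}\label{infinity}
\avg_{S_s}|w|\le Cs^{-q}+o(1).
\end{equation}

By \eqref{approx}, the pairs $(\psi,Z)$ are bounded in $H^1_{loc}(M)$. Along a
sequence $\rho\to\infty$ they converge weakly and almost everywhere to a pair
$(\psi_\infty,Z_\infty)$, and their traces on each $S_s$ converge as well. From
here on $(g,k)$ is the original data. The limit $w_\infty$ satisfies
$|\partial w_\infty|\le Cr^{-1-q}$. Together with \eqref{infinity}, this gives
$w_\infty=O(r^{-q})$. In particular, $\psi_\infty\not\equiv0$. Moreover,
$|d\psi_\infty|\le\frac32|k|\psi_\infty$, so the functions
$\log(\psi_\infty+\varepsilon)$ are locally Lipschitz uniformly in
$\varepsilon>0$. As $M$ is connected, $\psi_\infty$ is locally Lipschitz and
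positive everywhere.

It follows that $v$ converges boundedly and almost everywhere to
$V=Z_\infty/\psi_\infty$, and that $V=O(r^{-q})$. We can thus pass to the weak
limit in the second inequality of \eqref{approx}. The result is
\[
\nabla V=k-k(V)\otimes V .
\]
This equation shows that $V\in C^{2,\alpha}_{loc}$ and that
$d(1-|V|^2)=-2(1-|V|^2)\,k(V)$. Since $|V|<1$ near infinity, $|V|<1$ on all of
$M$. The field $Y=V/\sqrt{1-|V|^2}$ has the asserted properties.
\end{proof}

We also need the equality case for $k=0$, with the present regularity. We use the
variation argument of \cite{SY79}, with the test functions of
Section~\ref{sec:torus} in place of conformal factors, and we finish by volume
comparison as in \cite{Eichmair}.

\begin{proposition}\label{prop:riemannian}
Let $\hat g$ be a $C^{2,\alpha}_{loc}$ metric on $M$ that satisfies
\eqref{decay} with $k=0$, has $R_{\hat g}\ge0$, and has energy zero. Then
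$(M,\hat g)$ is isometric to $\R^n$.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop:test} with $f=0$ and let $T\to\infty$. This shows
that the lowest eigenvalue of $-2\Delta+R$ is non-positive for every smooth
metric on $N_\rho$. By continuity the same holds for every $C^2$ metric.

Let $b$ be a smooth symmetric tensor supported in $M_s$, and let
$g_t=\hat g+tb$ for small $|t|$. Let $\phi>0$ be the first eigenfunction of the
closed-up metric $(g_t)_\rho$, normalized by $\avg_{O_\rho}\phi=1$. Put
$I=D(\phi)+\int_{M_\rho}|d\phi|_{g_t}^2\,dV_{g_t}$. Then
\begin{equation}\label{riem}
I+\int_{M_\rho}R_{g_t}\phi^2\,dV_{g_t}\le o(1),\qquad
\int_{M_s}(\phi-1)^2\,dV_{g_t}\le C_sI ,
\end{equation}
where $C_s$ does not depend on $\rho$ or $t$. The first inequality follows from
\eqref{exterior}. The second follows from \eqref{trace}, \eqref{ray}, and the
Poincar\'e inequality on $M_s$.

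For $t=0$, \eqref{riem} gives $I\to0$ and then $R_{\hat g}=0$ on $M_s$. Since $s$
is arbitrary, $R_{\hat g}\equiv0$. So $R_{g_t}$ is $O(t)$ and is supported in
$M_s$. For small $|t|$, \eqref{riem} now gives
\[
\int_MR_{g_t}\,dV_{g_t}\le-I+C|t|(\sqrt I+I)+o(1)\le Ct^2+o(1).
\]
We let $\rho\to\infty$ and differentiate at $t=0$ to obtain
$\int\langle\Ric_{\hat g},b\rangle_{\hat g}\,dV_{\hat g}=0$. Thus $\hat g$ is
Ricci flat, and hence smooth in harmonic coordinates \cite{DK}. By \eqref{decay},
the ratio of the volume of large balls to the Euclidean volume tends to $1$. The
equality case of the Bishop--Gromov theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:main} gives $E\ge0$. Suppose that $E=0$. Let $Y$ be as in
Proposition~\ref{prop:Y}, and put $\bg=g+Y\otimes Y$. Since $\nabla Y$ is
symmetric, locally $Y=df$, and then $h=k$. So \eqref{SY} reduces to
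$R_\bg=2(\mu-J(v))\ge0$.

The equation for $Y$ gives $\partial Y=O(r^{-1-q})$ and
$|\partial^2Y|\le C(|\partial^2g|+|\partial k|+r^{-2-q})$. Hence $\bg$ satisfies
\eqref{decay}. Its energy is zero, because
$\partial(Y\otimes Y)=O(r^{-1-2q})=o(r^{1-n})$. By
Proposition~\ref{prop:riemannian} there is an isometry $y:(M,\bg)\to\R^n$. In
particular, $Y=df$ globally.

The map $F=(y,f):M\to\R^{n,1}$ embeds $M$ as a graph over $\R^n$, and the induced
metric is $\bg-df\otimes df=g$. From $\bg(v,\cdot)=W\,df$ and
$|v|_\bg^2=W^2-1$ we see that $\mathbf n=(v(y),W)$ is its future unit normal.
Finally, $0=\nabla^2_\bg y=\nabla^2y-v(y)\,h$ and $\nabla^2f=Wh$. Thus
$\nabla^2F=k\otimes\mathbf n$, so the second fundamental form is $k$.
\end{proof}

\begin{remark}\rm
The proof also applies to a chosen end of a manifold with finitely many
asymptotically flat ends. Cut off the other ends at radius $\rho$ as well. Then
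$N_\rho$ has a boundary $S'$ with $H_{S'}>|\tr_{S'}k|$. Add the term
$2\int_{S'}H_\gamma\phi^2$ to $Q_\gamma$, where $H_\gamma$ is the mean curvature
of $S'$ for $\gamma$. Proposition~\ref{prop:test} still holds: apply its proof to
the double of $N_\rho$ along $S'$, where the quadratic form is the sum of those
of the two halves. By \eqref{boundary}, the contribution of $S'$ in
Proposition~\ref{prop:main} is $2\int_{S'}(WH_{S'}-\nu(f)\tr_{S'}k)\phi^2\ge0$.
So Propositions~\ref{prop:main} and~\ref{prop:Y} hold, with the decay of $Y$
asserted in the chosen end. In the other ends, $|d\log(1+|Y|^2)|\le2|k|$ shows
that $Y$ is bounded, and so $\partial Y=O(r^{-1-q})$. There $\bg$ tends to a
constant metric, and large coordinate spheres are mean convex for $\bg$. The
added term is therefore non-negative in the proof of
Proposition~\ref{prop:riemannian} too, and the conclusion is the same.
\end{remark}

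\appendix
\section{Smoothing the corner}

\begin{lemma}[Cf.\ \cite{Miao}]\label{lem:corner}
Let $\gamma$ be a metric with a corner on $N_\rho$, and give $N_\rho$ the smooth
structure defined by Fermi coordinates on both sides of $S_\rho$. There are
smooth metrics $\gamma_\varepsilon$ that converge uniformly to $\gamma$ as
$\varepsilon\to0$ and satisfy
$|Q_{\gamma_\varepsilon}(\phi)-Q_\gamma(\phi)|
\le C_\gamma\,\varepsilon^{1/2}\|\phi\|_{H^1}^2$ for all Lipschitz $\phi$.
\end{lemma}

\begin{proof}
Near $S_\rho$, write $\gamma=ds^2+\sigma_s^\pm$ on $\{\pm s\ge0\}$, with $s>0$ in
$O_\rho$. Extend both families $\sigma^\pm_s$ smoothly across $s=0$. Let
$\eta:\R\to[0,1]$ be smooth, with $\eta=0$ on $(-\infty,-\frac12]$ and $\eta=1$
on $[\frac12,\infty)$. Put
\[
\gamma_\varepsilon=ds^2+\sigma_s^-+\eta(s/\varepsilon)(\sigma_s^+-\sigma_s^-)
\]
on the collar $\{|s|<\varepsilon\}$, and $\gamma_\varepsilon=\gamma$ elsewhere.
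Since $\sigma_0^+=\sigma_0^-$, we have $\gamma_\varepsilon-\gamma=O(\varepsilon)$.
For the same reason, the first $s$-derivative of $\gamma_\varepsilon$ and its
tangential derivatives up to order two are bounded independently of
$\varepsilon$.

Let $\sigma$, $A$, and $H$ be the metric, second fundamental form, and mean
curvature of the level sets of $s$. For both metrics,
\[
R=R_\sigma-2\partial_sH-H^2-|A|^2=-2\partial_sH+O(1).
\]
We integrate by parts in $s$. For both metrics, the integral of $R\phi^2$ over the
collar, together with the corner term in the case of $\gamma$, equals
\[
2\int_{s=-\varepsilon}H\phi^2-2\int_{s=\varepsilon}H\phi^2
+O\Big(\int_{|s|<\varepsilon}\phi^2+|\phi||d\phi|\Big).
\]
The first two terms are the same for $\gamma$ and $\gamma_\varepsilon$. The lemma
follows, because the trace inequality gives
$\int_{|s|<\varepsilon}\phi^2\le C_\gamma\,\varepsilon\|\phi\|^2_{H^1}$.
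\end{proof}

\begin{thebibliography}{99}

\bibitem{BK} H.~Bray and M.~Khuri, \emph{P.D.E.'s which imply the Penrose
conjecture}, Asian J. Math. \textbf{15} (2011), 557--610.

\bibitem{BW} S.~Brendle and Y.~Wang, \emph{On the spacetime positive energy
theorem in arbitrary dimension}, arXiv:2604.18561.

\bibitem{DK} D.~DeTurck and J.~Kazdan, \emph{Some regularity theorems in
Riemannian geometry}, Ann. Sci. \'Ecole Norm. Sup. \textbf{14} (1981), 249--260.

\bibitem{Eichmair} M.~Eichmair, \emph{The Jang equation reduction of the
spacetime positive energy theorem in dimensions less than eight}, Comm. Math.
Phys. \textbf{319} (2013), 575--593.

\bibitem{EHLS} M.~Eichmair, L.-H.~Huang, D.~Lee, and R.~Schoen, \emph{The
spacetime positive mass theorem in dimensions less than eight}, J. Eur. Math.
Soc. \textbf{18} (2016), 83--121.

\bibitem{GT} D.~Gilbarg and N.~Trudinger, \emph{Elliptic partial differential
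equations of second order}, Springer, Berlin, 2001.

\bibitem{Gromov} M.~Gromov, \emph{Metric inequalities with scalar curvature},
Geom. Funct. Anal. \textbf{28} (2018), 645--726.

\bibitem{HKK} S.~Hirsch, D.~Kazaras, and M.~Khuri, \emph{Spacetime harmonic
functions and the mass of 3-dimensional asymptotically flat initial data for the
Einstein equations}, J. Differential Geom. \textbf{122} (2022), 223--258.

\bibitem{HKKZ} S.~Hirsch, D.~Kazaras, M.~Khuri, and Y.~Zhang, \emph{Spectral
torical band inequalities and generalizations of the Schoen--Yau black hole
existence theorem}, Int. Math. Res. Not. (2024); arXiv:2301.08270.

\bibitem{HKLZ} S.~Hirsch, M.~Khuri, M.~Lesourd, and Y.~Zhang, \emph{The
hyperboloidal and spacetime positive mass theorem in all dimensions},
arXiv:2604.24746.

\bibitem{HL} L.-H.~Huang and D.~Lee, \emph{Equality in the spacetime positive
mass theorem}, Comm. Math. Phys. \textbf{376} (2020), 2379--2407.

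\bibitem{Jang} P.-S.~Jang, \emph{On the positivity of energy in general
relativity}, J. Math. Phys. \textbf{19} (1978), 1152--1155.

\bibitem{Jaracz} J.~Jaracz, \emph{Conformal deformations of initial data sets to
the strict dominant energy condition using a spacetime Poisson equation},
arXiv:2405.12249.

\bibitem{LUY} M.~Lesourd, R.~Unger, and S.-T.~Yau, \emph{The positive mass
theorem with arbitrary ends}, J. Differential Geom. \textbf{128} (2024),
257--293.

\bibitem{LY} C.-C.~M.~Liu and S.-T.~Yau, \emph{Positivity of quasi-local mass
II}, J. Amer. Math. Soc. \textbf{19} (2006), 181--204.

\bibitem{Lohkamp} J.~Lohkamp, \emph{Scalar curvature and hammocks}, Math. Ann.
\textbf{313} (1999), 385--407.

\bibitem{Miao} P.~Miao, \emph{Positive mass theorem on manifolds admitting
corners along a hypersurface}, Adv. Theor. Math. Phys. \textbf{6} (2002),
1163--1182.

\bibitem{SY79} R.~Schoen and S.-T.~Yau, \emph{On the proof of the positive mass
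conjecture in general relativity}, Comm. Math. Phys. \textbf{65} (1979), 45--76.

\bibitem{SY81} R.~Schoen and S.-T.~Yau, \emph{Proof of the positive mass
theorem. II}, Comm. Math. Phys. \textbf{79} (1981), 231--260.

\bibitem{SY83} R.~Schoen and S.-T.~Yau, \emph{The existence of a black hole due
to condensation of matter}, Comm. Math. Phys. \textbf{90} (1983), 575--579.

\bibitem{Spin} \emph{Total mean curvature and rigidity for complete spin initial
data sets}, preprint, arXiv:2612.19023.

\bibitem{Tsang} T.-Y.~Tsang, \emph{Positive mass theorem for initial data sets
with arbitrary ends}, arXiv:2604.26978.

\bibitem{Witten} E.~Witten, \emph{A new proof of the positive energy theorem},
Comm. Math. Phys. \textbf{80} (1981), 381--402.

\bibitem{Yau} S.-T.~Yau, \emph{Geometry of three manifolds and existence of black
hole due to boundary effect}, Adv. Theor. Math. Phys. \textbf{5} (2001),
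755--767.

\end{thebibliography}
\end{document}
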